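\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Lc}{L^\infty_c}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Uniform bounds for the Calder\'on commutators by convexity]
{Uniform $L^2$-bounds for the Calder\'on commutators by a convexity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the estimate
$\norm{T_{A,n}}_{L^2(\R)\to L^2(\R)}\le C\norm{A'}_\infty^n$
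of Hern\'andez, Mateu and Prat for the $n$-th Calder\'on commutator of a real
Lipschitz function $A$. The proof uses neither the boundedness of the Cauchy
integral nor the $T1$ theorem. It gives $C=576$ and also covers the truncated
operators.
\end{abstract}
\maketitle

\section{Introduction}

Let $A:\R\to\R$ be a Lipschitz function. Its Calder\'on commutators are the
principal values $T_{A,n}f(x)=\lim_{\ve\to0^+}T_{A,n,\ve}f(x)$, where
\[
T_{A,n,\ve}f(x)=\int_{|x-y|>\ve}
\left(\frac{A(x)-A(y)}{x-y}\right)^n\frac{f(y)}{x-y}\,dy .
\]
They arise when the Cauchy integral on the graph of $A$ is expanded in powers
of $A$, and this motivates the study of their norms for large $n$.

Calder\'on treated $n=1$ in \cite{C1} and graphs of small slope in \cite{C2}.
Coifman, McIntosh and Meyer \cite{CMM} bounded the Cauchy integral on every
Lipschitz graph and showed that the $L^2$ norm of $T_{A,n}$ is $O(n^4)$ when
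$\norm{A'}_\infty\le1$. Christ and Journ\'e \cite{ChJ} lowered the exponent to
any number greater than $1$. The bound $O(n)$, announced in \cite{V} as work of
Mateu and Verdera, was proved by Hern\'andez, Mateu and Prat in \cite{HMP1}.
The same three authors then obtained a bound independent of $n$ \cite{HMP2}.
They write $T_{A,n}$ as a contour integral of Cauchy integrals on rotated
Lipschitz graphs, apply the theorem of \cite{CMM} to each graph, and choose a
contour adapted to $n$.

The purpose of this note is to prove their theorem directly, in the following
form.

\begin{theorem}[Main theorem]\label{thm:main}
Let $A:\R\to\R$ be Lipschitz and let $n\ge1$ be an integer. Then
\[
\norm{T_{A,n}}_{L^2(\R)\to L^2(\R)}\le576\,\norm{A'}_\infty^n ,
\]
and $T_{A,n,\ve}$ satisfies the same bound for every $\ve>0$.
\end{theorem}

Both sides are homogeneous of degree $n$ in $A$, so throughout the paper we
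take $\norm{A'}_\infty\le1$. The assertion about truncations is not covered by
\cite{HMP2}.

The proof rests on the three-point symmetrization of Melnikov \cite{Me} and
Melnikov--Verdera \cite{MV}. The closest earlier arguments are those of
\cite{V} and \cite{HMP1}, where the kernels of the commutators are symmetrized.
There the symmetrized kernel is estimated in size, and Calder\'on--Zygmund
theory then gives the operator bound; in \cite{HMP1} both steps produce
constants that grow with $n$. The sign of the symmetrization has been studied
for other kernels, and for linear combinations of them, in \cite{CMPT,Ch}, with
the aim of finding non-negative ones.

Here the useful sign is the opposite one. We write the kernel of $T_{A,n}$ as a
combination of four kernels whose symmetrization is \emph{non-positive}, so that
it can be discarded instead of estimated. After that, H\"older's inequality,
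duality and the Riesz--Thorin theorem are all that is needed.

Section~\ref{sec:prelim} fixes the notation and outlines the argument.
Section~\ref{sec:sym} contains the symmetrization, and Section~\ref{sec:L2}
turns it into an operator bound. Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:proof}. Section~\ref{sec:remarks} records some complements,
among them the Coifman--McIntosh--Meyer theorem and a uniform bound for the
maximal truncations.

\section{Preliminaries}\label{sec:prelim}

We first introduce the operators to which the symmetrization will be applied.

\subsection{Basic notation}
For $x\ne y$ put
\[
q(x,y)=\frac{A(x)-A(y)}{x-y}=q(y,x)\in[-1,1].
\]
Given a continuous function $G$ on $[-1,1]$ and $\ve>0$, let
\[
T^G_\ve f(x)=\int_{|x-y|>\ve}\frac{G(q(x,y))}{x-y}\,f(y)\,dy .
\]
This is linear in $G$, and $G(t)=t^n$ gives $T_{A,n,\ve}$. For fixed $x$ and
$1<p<\infty$, the integral is a continuous linear functional of $f\in L^p(\R)$.
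By Fatou's lemma, it is therefore enough to prove $L^p$ bounds for $T^G_\ve$ on
the space $\Lc$ of bounded measurable functions with compact support.

The almost everywhere existence of the limit defining $T_{A,n}f$, for
$f\in L^2(\R)$, is classical. As in \cite{HMP2}, it serves only to give a
meaning to $T_{A,n}$. Remark~\ref{rem:pv} reproves it from our estimates for the
truncations, so nothing below depends on an earlier theorem about singular
integrals.

\subsection{Admissible functions}

\begin{definition}
A continuous function $G:[-1,1]\to(0,1]$ is \emph{admissible} if $1/G$ is
concave.
\end{definition}

For admissible $G$ and $x\neq y$, set
\[
D(x,y)=\frac{|x-y|}{G(q(x,y))}\ge|x-y| .
\]
If $x<y<z$, then
$q(x,z)=\frac{y-x}{z-x}\,q(x,y)+\frac{z-y}{z-x}\,q(y,z)$. Applying the concave
function $1/G$ and multiplying by $z-x$, we get the reverse triangle inequality
\begin{equation}\label{eq:reverse}
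D(x,y)+D(y,z)\le D(x,z),\qquad x<y<z .
\end{equation}

\subsection*{Outline of the proof of Theorem~\ref{thm:main}}
For admissible $G$, inequality \eqref{eq:reverse} says that the symmetrization
of $G(q(x,y))/(x-y)$ is non-positive. This gives
$\int f\,(T^G_\ve f)^2\le4\int f^3$ for $f\ge0$. Such an inequality implies a
bound on $L^3$, and hence on $L^{3/2}$ and on $L^2$. Finally, $t^n$ is a
combination of four admissible functions with coefficients $\pm9$.

\section{Kernels with non-positive symmetrization}\label{sec:sym}

This section contains the main estimate. Its model is the identity
$\int f\,(H_0f)^2=\frac{\pi^2}{3}\int f^3$ for
$H_0f(x)=\pv\int\frac{f(y)}{x-y}\,dy$, which follows from Cotlar's identity for
the Hilbert transform \cite{Co}.

\begin{lemma}\label{lem:cubic}
If $G$ is admissible, $\ve>0$ and $0\le f\in\Lc$, then
\[
\int_\R f\,(T^G_\ve f)^2\le4\int_\R f^3 .
\]
\end{lemma}

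\begin{proof}
The kernel of $T^G_\ve$ is the bounded function $K(x,y)$ equal to
$\sgn(x-y)/D(x,y)$ if $|x-y|>\ve$ and to $0$ otherwise. Expanding the square and
splitting $\R^3$ according to the six orderings of the variables, we find
\[
\int_\R f\,(T^G_\ve f)^2
=2\iiint_{x<y<z}S(x,y,z)\,f(x)f(y)f(z)\,dx\,dy\,dz,
\]
where
\[
S(x,y,z)=K(x,y)K(x,z)+K(y,x)K(y,z)+K(z,x)K(z,y).
\]
Write $a=y-x$ and $b=z-y$. If $a,b>\ve$, then by \eqref{eq:reverse}
\[
S(x,y,z)=\frac{D(y,z)-D(x,z)+D(x,y)}{D(x,y)\,D(y,z)\,D(x,z)}\le0 .
\]
If $a,b\le\ve$, all three terms of $S$ vanish. If $a\le\ve<b$, only the third
term remains, and $S\le b^{-2}$. If $b\le\ve<a$, only the first remains, and
$S\le a^{-2}$. By H\"older's inequality,
$\int_\R f(y-a)f(y)f(y+b)\,dy\le\norm f_3^3$ for all $a,b$. Adding the bounds for
the last two regions gives
\[
\int_\R f\,(T^G_\ve f)^2
\le4\norm f_3^3\int_0^\ve\!\int_\ve^\infty\frac{db\,da}{b^2}
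=4\norm f_3^3 .\qedhere
\]
\end{proof}

\section{From the cubic inequality to $L^2$ estimates}\label{sec:L2}

In Lemma~\ref{lem:cubic} the same function is both the weight and the argument
of the operator. Positivity allows us to separate the two roles.

\begin{proposition}\label{prop:Lp}
If $G$ is admissible, $\ve>0$ and $3/2\le p\le3$, then
\[
\norm{T^G_\ve}_{L^p(\R)\to L^p(\R)}\le16 .
\]
\end{proposition}

\begin{proof}
Write $T=T^G_\ve$. Let $f,g\in\Lc$, with $g\ge0$ and
$\norm f_3,\norm g_3\le1$. Suppose first that $f$ is real, and put
$h_\pm=g+\max(\pm f,0)$. Then $f=h_+-h_-$, $h_\pm\ge g$ and
$\norm{h_\pm}_3\le2$. By Lemma~\ref{lem:cubic},
\[
\int g\,(Tf)^2\le2\int h_+(Th_+)^2+2\int h_-(Th_-)^2\le128 .
\]
For complex $f$ we have
$|Tf|^2=(T\operatorname{Re}f)^2+(T\operatorname{Im}f)^2$, so
$\int g\,|Tf|^2\le256$. Taking the supremum over $g$ yields
$\norm{Tf}_3^2=\norm{\,|Tf|^2}_{3/2}\le256$, which is the case $p=3$.

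The kernel of $T$ is antisymmetric, so $\int v\,Tu=-\int u\,Tv$ for
$u,v\in\Lc$, and the case $p=3/2$ follows by duality. By the Riesz--Thorin
theorem, a linear operator of norm at most $16$ on both $L^{3/2}$ and $L^3$ has
norm at most $16$ on each $L^p$ in between.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

What is left is to express $t^n$ through admissible functions. For even $n$ one
can check that $(3+t^n)/4$ is admissible, so it would be enough to add a multiple
of the Hilbert transform to $T_{A,n}$. The next lemma lets us treat both parities
at once.

\begin{lemma}\label{lem:convex}
Let $F:[-1,1]\to[0,1]$ be continuous and convex. Then $F=9(G_1-G_0)$ with $G_0$
and $G_1$ admissible.
\end{lemma}

\begin{proof}
For $j=0,1$ let $P_j(u)=7+ju+u^2$ and $G_j=\frac19P_j\circ F$. Then $0<G_j\le1$
and $F=9(G_1-G_0)$. On $[0,1]$ the function $1/P_j$ is decreasing, and it is
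concave because
\[
\Bigl(\frac1{P_j}\Bigr)''(u)=\frac{2\,(3u^2+3ju+j^2-7)}{P_j(u)^3}\le0 .
\]
A decreasing concave function of a convex function is concave. Hence $1/G_j$ is
concave.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The functions $F_\pm(t)=\max(\pm t,0)^n$ are continuous and convex from $[-1,1]$
to $[0,1]$, and $t^n=F_+(t)+(-1)^nF_-(t)$. By Lemma~\ref{lem:convex},
$T_{A,n,\ve}$ is a sum of four operators of the form $\pm9\,T^G_\ve$ with $G$
admissible. Proposition~\ref{prop:Lp} gives
\[
\norm{T_{A,n,\ve}f}_2\le4\cdot9\cdot16\,\norm f_2=576\,\norm f_2,
\qquad f\in L^2(\R).
\]
Letting $\ve\to0^+$ and using Fatou's lemma, we obtain the same bound for
$T_{A,n}f$.
\end{proof}

\section{Sharpness and remarks}\label{sec:remarks}

\begin{remark}
For $A(x)=x$ every $T_{A,n}$ equals $H_0$, whose norm on $L^2(\R)$ is $\pi$, as
noted in \cite{HMP2}. The best constant in Theorem~\ref{thm:main} thus lies
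between $\pi$ and $576$. The proof gives the same upper bound on $L^p(\R)$ for
$3/2\le p\le3$.
\end{remark}

\begin{remark}[The Cauchy integral]
Let $F\in C^2[-1,1]$ be real, and put
$Q_j(t)=c+(1+\norm{F''}_\infty)\,t^2+jF(t)$ for $j=0,1$. Then $Q_j''\ge1$, and
$Q_j'$ does not depend on $c$. For large $c$ we therefore have $Q_j>0$ and
$Q_jQ_j''\ge2(Q_j')^2$, so that $1/Q_j$ is concave. Thus $F=Q_1-Q_0$ is a
difference of multiples of admissible functions, and $T^F_\ve$ is bounded on
$L^2(\R)$ uniformly in $\ve$. For smooth $F$ this is known from \cite{CDM}.
Taking for $F$ the real and imaginary parts of $1/(1+iLt)$, with any $L>0$, we
obtain the boundedness of the Cauchy integral on the graph of $LA$. So the
theorem of \cite{CMM} is a consequence of Proposition~\ref{prop:Lp}.
\end{remark}

\begin{remark}[Maximal truncations]
There is an absolute constant $C$ such that
\begin{equation}\label{eq:max}
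\Bigl\|\sup_{\ve>0}|T_{A,n,\ve}f|\Bigr\|_2\le C\norm f_2,
\qquad n\ge0,\quad f\in L^2(\R).
\end{equation}
We follow the usual proof of Cotlar's inequality, with monotonicity of the
kernel (compare \cite{Lo}) in place of smoothness. By Section~\ref{sec:proof},
and because the constant $1$ is admissible, it is enough to treat
$T_\ve=T^G_\ve$ with $G$ admissible, and $f\ge0$.

Fix $x\in\R$ and $\ve>2\delta>0$. Let $f_1=f\mathbf 1_{[x-\ve,x+\ve]}$ and
$J=[x-\ve/2,x+\ve/2]$. For $w\in J$,
\[
T_\delta(f-f_1)(w)=\int_{-\infty}^{x-\ve}\frac{f(y)}{D(y,w)}\,dy
-\int_{x+\ve}^\infty\frac{f(y)}{D(w,y)}\,dy .
\]
By \eqref{eq:reverse} this is a non-increasing function of $w$, and its value at
$w=x$ is $T_\ve f(x)$. Its modulus is therefore at least $|T_\ve f(x)|$ on one of
the two halves of $J$. Let $M$ be the centred Hardy--Littlewood maximal operator.
H\"older's inequality and Proposition~\ref{prop:Lp} with $p=3/2$ give
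\[
|T_\ve f(x)|\le\frac2\ve\int_J\bigl(|T_\delta f|+|T_\delta f_1|\bigr)
\le2M(T_\delta f)(x)+64\bigl(M(f^{3/2})(x)\bigr)^{2/3}.
\]
The right side does not depend on $\ve$. Its $L^2$ norm is at most
$C\norm f_2$, by Proposition~\ref{prop:Lp} and the boundedness of $M$ on $L^2$
and $L^{4/3}$. Taking the supremum over $\ve>2\delta$ and letting
$\delta\to0^+$, we obtain \eqref{eq:max} by monotone convergence.
\end{remark}

\begin{remark}[Principal values]\label{rem:pv}
Let us check, by induction on $n\ge0$, that $T_{A,n,\ve}f$ converges almost
everywhere as $\ve\to0^+$ for each $f\in L^2(\R)$. By \eqref{eq:max}, the
functions with this property form a closed subspace of $L^2(\R)$, so at each step
we may take $f\in C_c^\infty(\R)$. For $n=0$, convergence follows from the
oddness of the kernel. For $n\ge1$ we use the integration by parts familiar from
\cite{DJ}. Since $\partial_yq(x,y)=(q(x,y)-A'(y))/(x-y)$ for almost every $y$,
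\begin{align*}
T_{A,n,\ve}f(x)={}&T_{A,n-1,\ve}(A'f)(x)
-\frac1n\int_{|x-y|>\ve}q(x,y)^nf'(y)\,dy\\
&+\frac1n\bigl(q(x,x-\ve)^nf(x-\ve)-q(x,x+\ve)^nf(x+\ve)\bigr).
\end{align*}
The first term converges almost everywhere by the induction hypothesis, as
$A'f\in L^2(\R)$. The second converges everywhere, and the third tends to $0$
wherever $A$ is differentiable.
\end{remark}

\begin{thebibliography}{HMP2}

\bibitem[C1]{C1} A.~P. Calder\'on,
\emph{Commutators of singular integral operators},
Proc. Nat. Acad. Sci. U.S.A. \textbf{53} (1965), 1092--1099.

\bibitem[C2]{C2} A.~P. Calder\'on,
\emph{Cauchy integrals on Lipschitz curves and related operators},
Proc. Nat. Acad. Sci. U.S.A. \textbf{74} (1977), 1324--1327.

\bibitem[CMPT]{CMPT} V. Chousionis, J. Mateu, L. Prat and X. Tolsa,
\emph{Calder\'on--Zygmund kernels and rectifiability in the plane},
Adv. Math. \textbf{231} (2012), 535--568.

\bibitem[ChJ]{ChJ} M. Christ and J.-L. Journ\'e,
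\emph{Polynomial growth estimates for multilinear singular integral operators},
Acta Math. \textbf{159} (1987), 51--80.

\bibitem[Ch]{Ch} P. Chunaev,
\emph{A new family of singular integral operators whose $L^2$-boundedness
implies rectifiability}, arXiv:1601.07319.

\bibitem[CDM]{CDM} R.~R. Coifman, G. David and Y. Meyer,
\emph{La solution des conjectures de Calder\'on},
Adv. Math. \textbf{48} (1983), 144--148.

\bibitem[CMM]{CMM} R.~R. Coifman, A. McIntosh and Y. Meyer,
\emph{L'int\'egrale de Cauchy d\'efinit un op\'erateur born\'e sur $L^2$ pour les
courbes lipschitziennes}, Ann. of Math. \textbf{116} (1982), 361--387.

\bibitem[Co]{Co} M. Cotlar,
\emph{A unified theory of Hilbert transforms and ergodic theorems},
Rev. Mat. Cuyana \textbf{1} (1955), 105--167.

\bibitem[DJ]{DJ} G. David and J.-L. Journ\'e,
\emph{A boundedness criterion for generalized Calder\'on--Zygmund operators},
Ann. of Math. \textbf{120} (1984), 371--397.

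\bibitem[HMP1]{HMP1} J. Hern\'andez, J. Mateu and L. Prat,
\emph{$L^2$-boundedness of the $n$-th Calder\'on commutator on Lipschitz graphs},
arXiv:2606.04682.

\bibitem[HMP2]{HMP2} J. Hern\'andez, J. Mateu and L. Prat,
\emph{Uniform $L^2$-bounds for the $n$-th Calder\'on commutator on Lipschitz
graphs}, arXiv:2610.20489.

\bibitem[Lo]{Lo} L.~H. Loomis,
\emph{A note on the Hilbert transform},
Bull. Amer. Math. Soc. \textbf{52} (1946), 1082--1086.

\bibitem[Me]{Me} M.~S. Melnikov,
\emph{Analytic capacity: a discrete approach and the curvature of measure},
Sb. Math. \textbf{186} (1995), 827--846.

\bibitem[MV]{MV} M.~S. Melnikov and J. Verdera,
\emph{A geometric proof of the $L^2$ boundedness of the Cauchy integral on
Lipschitz graphs}, Internat. Math. Res. Notices (1995), no.~7, 325--331.

\bibitem[V]{V} J. Verdera,
\emph{$L^2$ boundedness of the Cauchy integral and Menger curvature},
Contemp. Math. \textbf{277} (2001), 139--158.

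\end{thebibliography}

\end{document}
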